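\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\N{\mathbb{N}}\def\E{\mathbb{E}}
\def\cE{\mathcal{E}}\def\cG{\mathcal{G}}\def\cK{\mathcal{K}}\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}\def\cB{\mathcal{B}}\def\cM{\mathcal{M}}\def\cH{\mathcal{H}}
\def\sQ{\mathscr{Q}}\def\sA{\mathscr{A}}\def\Ob{\overline{\mathcal{O}}}
\def\Re{\mathop{\rm Re}\nolimits}\def\Im{\mathop{\rm Im}\nolimits}
\def\ep{\varepsilon}\def\ze{\zeta}\def\la{\lambda}\def\si{\sigma}\def\om{\omega}

\begin{document}

\title{Resurgence at every level of multisummation\\ for nonlinear differential and difference equations}
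\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that formal power series solutions of analytic nonlinear differential equations are resurgent, in a sectorial sense, at every level of their multisummation. No assumption is made on rank, degeneracy or resonances. Each accelerated Borel transform, together with all its iterated alien derivatives, continues analytically through the sector in which acceleration defines it, and the singularities lie over sums of characteristic roots of that level. The same holds for difference and differential-difference equations at levels not exceeding 1. The restriction to the sector is necessary: for an explicit solution of an algebraic differential equation, both edges of the sector are natural boundaries. For linear equations the accelerates continue endlessly.
\end{abstract}

\section{Introduction}

The purpose of this paper is to describe the singularities of the functions met along the way when a formal solution of a nonlinear analytic equation is multisummed. We show that each of them is resurgent inside the sector where acceleration defines it, and that it may have no continuation beyond that sector. The starting point is the treatment of multisummability by J.~Jim\'enez-Garrido, S.~Kamimoto, A.~Lastra and J.~Sanz~\cite{JKLS}, where accelerations and quasi-functions are developed side by side. We first recall the origin of the problem.

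A formal solution $\widehat y\in\C[[1/x]]$ of an analytic differential equation has in general several levels $k_1<\dots<k_m$. In J.~\'Ecalle's method one forms its Borel transform $g_1$ with respect to $x^{k_1}$, accelerates it into functions $g_2,\dots,g_m$ attached to $x^{k_2},\dots,x^{k_m}$, and takes the Laplace transform of $g_m$. The function $g_1$ is defined in all directions near the origin, but the later ones are only defined near the vertex of a sector. B.L.J.~Braaksma~\cite{Bra} proved that the method always succeeds outside finitely many directions at each level (see also~\cite{RS}). Difference equations were treated by Braaksma and B.F.~Faber~\cite{BF} and by G.K.~Immink~\cite{Imm}. For summation it is enough to continue $g_j$ along rays which meet no singularity. \'Ecalle's theory~\cite{Ec1,Ec2} asks for more: every $g_j$ should be resurgent, so that each level has its own alien derivations, which describe its Stokes phenomenon.

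The proofs of resurgence for nonlinear systems that we know of concern the first Borel plane. O.~Costin~\cite{Cos} treated nonresonant systems of rank one, and Braaksma and R.~Kuik~\cite{BK} obtained resurgence relations for classes of differential and difference equations. Kamimoto~\cite{Kam}, building on his work with D.~Sauzin~\cite{KS}, proved endless continuability for all systems of rank one with invertible linear part. For linear systems, see M.~Loday-Richaud and P.~Remy~\cite{LR} in the case of one level, and Remy~\cite{Rem} for the highest of several levels. We know of no earlier general theorem on the resurgence of $g_2,\dots,g_m$ for nonlinear equations.

We settle this question as follows. Let $\Lambda_k$ be the set of characteristic roots of level $k$ of the linearized equation. Theorem~\ref{th.main} states that an accelerate of level $k$ continues to its whole sector, cut along half-lines, and that its iterated alien derivatives exist in all directions of the sector and do the same. In particular it continues along every polygonal line of length at most $L$ whose sides point into a convex subsector, provided that the line avoids the finite set
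$$
\Big\{\la_1+\dots+\la_n:\ \la_i\in\Lambda_k,\ \sum|\la_i|\le L\Big\}.
$$
Theorem~\ref{th.boundary} shows that the edges of the sector can be natural boundaries. Thus the usual definition of resurgence, endless continuation in all directions, fails for nonlinear equations beyond the first level. It does hold at every level for linear equations (Theorem~\ref{th.linear}).

Section~\ref{s.prel} collects the facts we need on indicators and accelerates, and defines resurgence in a sector. Sections~\ref{s.sums} and~\ref{s.stokes} prove a general result, Theorem~\ref{th.general}, in which no power series occur. It applies to any solution modulo exponentially small terms, on a sector wider than a half-plane, of an equation whose linearization has a suitable limit at infinity. The proof uses no convolution estimates. Its tools are a lemma of Perron type, which shows that decay rates are characteristic roots, and a contraction in Hardy spaces. The central step is Proposition~\ref{p.linear}: an approximate solution of the linearized equation near a single direction extends to the whole sector. This is what allows the coefficients of a Stokes jump to be treated in the same way as the original solution. Section~\ref{s.appl} contains the applications and the example.

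Several ideas are borrowed. Quasi-functions come from B.~Malgrange and J.-P.~Ramis~\cite{MR}, and their successive improvement is the method of~\cite{RS,Imm}. Summation modulo arbitrarily small exponentials is used by B.~Candelpergher, J.-C.~Nosmas and F.~Pham~\cite{CNP}, and singular sets filtered by length appear in~\cite{CNP,KS,Kam}. The proof of Lemma~\ref{l.perron} uses test functions as in the theory of viscosity solutions.

Two matters are left aside. We do not estimate the growth of the alien derivatives at infinity. Nor do we treat the Borel plane of the level $1^+$ of a difference equation, although the presence of that level is no obstacle to our results at the levels $k\le1$.

\section{Preliminaries}\label{s.prel}

For an interval $J\subset\R$, let $S(J)$ be the set of points of the Riemann surface of the logarithm with argument in $J$. We write $D_L=\{|\ze|<L\}$ and
$$
\Pi_\theta=(-\theta-\pi/2,-\theta+\pi/2),\qquad I^*=\bigcup_{\theta\in I}\Pi_\theta,
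$$
where $I$ always denotes a nonempty open interval. Thus $S(\Pi_\theta)$ is the half-plane $\Re(e^{i\theta}z)>0$, and $\overline{\Pi_\theta}\subset I^*$ for $\theta\in I$.

\subsection{Indicators and quasi-functions}

A \emph{function over} an open interval $\Sigma$ is a function $f$, with values in a Banach space, such that for each compact $J\subset\Sigma$ there are $C,R$ for which $f$ is holomorphic and $O(e^{C|z|})$ on $\{z\in S(J):|z|>R\}$. Limits and bounds at infinity are understood to be uniform on such sets. The \emph{indicator} of $f$ is
\begin{equation}\label{e.ind}
h_f(z)=\limsup_{t\to+\infty}\frac{\log\|f(tz)\|}{t}=\limsup_{t\to+\infty,\ z'\to z}\frac{\log\|f(tz')\|}{t},\qquad z\in S(\Sigma).
\end{equation}
It is positively homogeneous, and on each convex open sector it is either finite and convex or identically $-\infty$. These facts and the second equality in~\eqref{e.ind} are classical consequences of the Phragm\'en--Lindel\"of principle~\cite[Ch.~I]{Lev}. Their proofs use only the subharmonicity of $\log\|f\|$.

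Let $\sQ$ be the sheaf on $\R$ of functions with $h_f\le0$, modulo those with $h_f<0$. Its sections are called \emph{quasi-functions}, and $[f]$ denotes the class of $f$. A nonpositive convex function vanishing at an interior point vanishes identically. Hence $\sQ$ has the \emph{unique continuation} property: a section over an interval is determined by any of its germs.

Let $g$ be holomorphic and $O(|\ze|^{\ep-1})$, with $\ep>0$, near the vertex of $S(J)$ for every compact $J\subset I$. The integrals $\int_0^ae^{-z\ze}g(\ze)\,d\ze$, for small $a\in S(I)$, considered over $\Pi_{\arg a}$, define a quasi-function over $I^*$. We call $g$ its \emph{Borel transform}.

For $f$ over $\Sigma$, $\psi\in\Sigma$ and a base point $z_*$ far enough away, the integral
$$
\cB f(\ze)=\frac1{2\pi i}\int_{z_*}^{\infty e^{i\psi}}e^{z\ze}f(z)\,dz
$$
is holomorphic for $\Re(\ze e^{i\psi})<-h_f(e^{i\psi})$. Varying $\psi$ continues it analytically, and changing $z_*$ adds an entire function. In particular,
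\begin{equation}\label{e.disc}
\cB f\text{ is holomorphic in }D_L\text{ if }h_f(e^{i\psi})\le-L .
\end{equation}
The inversion formula is the sectorial form of P\'olya's representation.

\begin{pro}[\cite{Mac}]\label{p.polya}
Let $\psi_1<\dots<\psi_n$ be points of $\Sigma$ with $0<\psi_n-\psi_1<\pi$, let $c_j>h_f(e^{i\psi_j})$, and put $T=\bigcap_j\{\Re(\ze e^{i\psi_j})\ge-c_j\}$. Then $\cB f=O(|e^{z_*\ze}|)$ on $\partial T$ and, with the suitable orientation,
$$
f(z)=\int_{\partial T}e^{-z\ze}\,\cB f(\ze)\,d\ze,\qquad \psi_1<\arg(z-z_*)<\psi_n .
$$
\end{pro}

The contribution of a part $\gamma$ of $\partial T$ therefore has indicator at most $\sup_{\ze\in\gamma}(-\Re\ze z)$.

\begin{cor}\label{c.entire}
Every germ of $\sQ$ at a point $\psi_0$ is represented by entire functions of arbitrarily small exponential type.
\end{cor}

\begin{proof}
Use two directions $\psi_0\pm\beta$ and $c_1=c_2=c>0$. The part of $\partial T$ where $\Re(\ze e^{i\psi_0})\le c$ lies in a disc of radius $O(c)$ about $0$. The rest contributes a function whose indicator is at most $-c$ at $e^{i\psi_0}$.
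\end{proof}

We shall also need functions known up to arbitrarily small exponentials. Let $|\Sigma|\le\pi$. Consider sequences of functions $f_n$ over intervals $\Sigma_n$ such that each compact subset of $\Sigma$ lies in $\Sigma_n$ for large $n$, and $h_{f_n-f_m}\to-\infty$ locally uniformly in $S(\Sigma)$ as $n,m\to\infty$. Let $\Ob(\Sigma)$ be the space of these sequences modulo those with $h_{f_n}\to-\infty$. We call the $f_n$ \emph{approximants} of the element $f$ which they define. By a diagonal argument, a sequence $f_n\in\Ob(\Sigma_n)$ with the same Cauchy property has a limit in $\Ob(\Sigma)$.

On a compact set, and for fixed $N$, the function $\max(h_{f_n},-N)$ is independent of $n$ for large $n$. So $h_f=\lim h_{f_n}$ is well defined, and it is convex or identically $-\infty$, the latter only if $f=0$. We set
$$
\cE_\theta=\{f\in\Ob(\Pi_\theta):h_f\le0\}.
$$
A convex function on a line which is bounded above is constant. Applying this on the line $\Re(e^{i\theta}z)=1$, we see that each $f\in\cE_\theta$ has a \emph{valuation} $v(f)\in[0,\infty]$ such that
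$$
h_f(z)=-v(f)\Re(e^{i\theta}z).
$$
It also has a class $[f]\in\sQ(\Pi_\theta)$, which is zero if and only if $v(f)>0$.

\subsection{Accelerates of a formal power series}

Let $\sA$ be the sheaf on $\R$ of functions of $x$ with an asymptotic expansion in powers of $1/x$. Let $\sA^{\le-k}$ be the subsheaf of those which are locally $O(e^{-c|x|^k})$ for some $c>0$.

\begin{defi}
A \emph{chain} for $\widehat y\in x^{-1}\C[[1/x]]$ consists of levels $0<k_1<\dots<k_m$, open intervals $\R=\Sigma_1\supset\dots\supset\Sigma_m$ with $|\Sigma_{j+1}|>\pi/k_j$, and sections $f_j\in\Gamma(\Sigma_j;\sA/\sA^{\le-k_j})$, such that $f_1$ is $1/k_1$-Gevrey asymptotic to $\widehat y$ and $f_{j+1}\equiv f_j$ modulo $\sA^{\le-k_j}$ on $\Sigma_{j+1}$.
\end{defi}

A series is multisummable when it has a chain whose last element lifts to a true function on an interval longer than $\pi/k_m$. In the variable $z=x^{k_j}$, the section $f_j$ is a quasi-function over an interval $k_j\Sigma_j=I_j^*$. It has a Borel transform $g_j$, which we call the \emph{accelerate of level $k_j$ over $I_j$}. Here $g_1$ is the sum of the formal Borel transform of $\widehat y$, and $g_{j+1}$ is the image of $g_j$ under \'Ecalle's acceleration operator. For this standard dictionary see~\cite{MR}, \cite[Ch.~7]{Lod} and \cite[Sect.~5]{JKLS}, whose normalizations may differ from ours by a ramification and a power of~$\ze$.

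The relative Watson lemma~\cite{MR} states that $\Gamma(\Sigma;\sA^{\le-k}/\sA^{\le-k'})=0$ if $k<k'$ and $|\Sigma|>\pi/k$. So every chain for the zero series is zero. Chains are compatible with differentiation, with shifts $x\mapsto x+s$, and with substitution into convergent series. Consequently each $f_j$ satisfies, modulo $\sA^{\le-k_j}$, every analytic differential-difference equation satisfied by $\widehat y$.

\subsection{Resurgence in a sector}

Let $\Lambda\subset\C$ be closed and discrete. For $\ell\ge0$, the set
$$
\Omega_\ell=\Big\{\la_1+\dots+\la_n:\ n\ge0,\ \la_i\in\Lambda,\ \sum|\la_i|\le\ell\Big\}
$$
is finite and contains $0$. A \emph{type} is a pair $(\si,\ell)$ with $\si\in\Omega_\ell$. It should be thought of as a singular point $\si$ reached by a path of length $\ell$. The singular points seen from there form the set
$$
Z(\si,\ell)=\{\om\in\C\setminus\{0\}:\ \si+\om\in\Omega_{\ell+|\om|}\},
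$$
which is closed and discrete in $\C$. We use the same symbol for its preimage in $S(I)$. Let $U(\si,\ell)$ be $S(I)$ with the half-lines $[1,\infty)\om$, $\om\in Z(\si,\ell)$, removed. Since $\Omega_\ell+\Omega_{\ell'}\subset\Omega_{\ell+\ell'}$ and $|\si|\le\ell$, any two types satisfy
\begin{equation}\label{e.Z}
(\Lambda-\si)\setminus\{0\}\subset Z(\si,\ell)\subset Z(\si+\si',\ell+\ell').
\end{equation}

\begin{defi}\label{d.res}
A function $g$, holomorphic near the vertex of $S(I)$, is \emph{$\Lambda$-resurgent over $I$} if for every type there is a vector space $\cG(\si,\ell)$ of holomorphic functions on $U(\si,\ell)$, in such a way that the following hold.
\begin{enumerate}[(i)]
\item $g$ extends to an element of $\cG(0,0)$.
\item For each $f\in\cG(\si,\ell)$ there are functions $\Delta^+_\om f\in\cG(\si+\om,\ell+|\om|)$, indexed by the points $\om$ of $Z(\si,\ell)$ in $S(I)$, with the following property. For every $\ze_0\in S(I)\setminus Z(\si,\ell)$, the function $f$ continues from the side $\arg\ze<\arg\ze_0$ to a neighborhood of $\ze_0$, and on the other side this continuation equals
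\begin{equation}\label{e.jump}
f(\ze)+\sum_{\om\in Z(\si,\ell)\cap(0,\ze_0)}(\Delta^+_\om f)(\ze-\om),
\end{equation}
where $\arg(\ze-\om)$ is taken close to $\arg\ze_0$.
\end{enumerate}
\end{defi}

The functions $\Delta_\om^+f$ are the minors of \'Ecalle's lateral alien derivatives. The definition says that $\Delta^+_{\om_n}\cdots\Delta^+_{\om_1}g$ exists for arbitrary directions $\arg\om_i\in I$, and is again defined on the whole cut sector.

\begin{pro}\label{p.paths}
Let $g$ be $\Lambda$-resurgent over $I$. Let $\gamma$ be a polygonal line of length at most $L$ which starts at $0$ and afterwards avoids $\Omega_L$. Then $g$ continues analytically along $\gamma$ in each of these cases:
\begin{enumerate}[(a)]
\item the directions of the sides of $\gamma$ lie in an interval $J\subset I$ with $|J|<\pi$;
\item $I=\R$.
\end{enumerate}
In particular, resurgence over $\R$ implies endless continuability.
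\end{pro}

\begin{proof}
Write $f_-$ for the germ at $\ze_0$ given by~(ii). By~\eqref{e.jump} and induction on the number of points of $Z(\si,\ell)$ in $(0,\ze_0)$, the function $f$ also continues from the other side to a germ $f_+$. Moreover $f_\pm$ is a finite sum of germs $\widetilde f_\mp(\cdot-\om)$, with $\om\in[0,\ze_0)$ and $\widetilde f\in\cG(\si+\om,\ell+|\om|)$.

Parametrize $\gamma$ by arc length, and put $J=\R$ in case~(b). We claim that at each time $s>0$ the continuation of $g$ is a finite sum of germs $f_\pm(\cdot-\si)$, where
$$
f\in\cG(\si,\ell),\qquad \ell+|\gamma(s)-\si|\le s,\qquad \arg(\gamma(s)-\si)\in J .
$$
This holds for small $s$. The last two conditions persist as $s$ grows, in case~(a) because $S(J)$ is a convex cone. They also persist when a germ is rewritten as above. They imply that $\gamma(s)-\si\notin Z(\si,\ell)\cup\{0\}$, and that a cut of $f(\cdot-\si)$ through $\gamma(s)$ lies on a line joining two points of $\Omega_L$.

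There are finitely many such lines. So $\gamma$ splits into finitely many segments such that, for each line, the interior of the segment either lies in it or misses it. At the start of a segment we rewrite each germ, if necessary, in terms of the side into which the segment points. Each germ then continues along the segment.
\end{proof}

\section{Equations with a limit symbol}\label{s.sums}

Let $\E,\E'$ be Hilbert spaces, let $r>0$, and let $X$ be the Banach space of bounded holomorphic maps $D_r\to\E$. We write $\tau_zf=f(z+\cdot)\in X$, and consider the equation
$$
F[f](z):=F(z,\tau_zf)=0 .
$$
The differential in the second variable is denoted by $D$. In this section and the next we assume the following.
\begin{enumerate}
\item[(H1)] For each compact $J\subset I^*$, the $\E'$-valued map $F(z,U)$ is holomorphic and bounded for $z\in S(J)$ large and $U\in X$ small.
\item[(H2)] $DF(z,0)$ tends in norm to an operator $p:X\to\E'$ as $z\to\infty$.
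\item[(H3)] The \emph{symbol} $\chi(\ze):\E\to\E'$, defined by $\chi(\ze)u=p(s\mapsto e^{-\ze s}u)$, is invertible for $\ze$ outside a closed discrete set $\Lambda\subset\C$.
\end{enumerate}
By Cauchy's estimates, $DF(z,U)\to p$ as $z\to\infty$ and $U\to0$. We fix a \emph{quasi-solution} $y$, that is, a quasi-function over $I^*$ whose local representatives $f$ tend to $0$ and satisfy $h_{F[f]}<0$. Since $F$ and its differentials are Lipschitz in $U$, they act on quasi-functions and on elements of $\Ob$ whose approximants tend to $0$, and they commute with limits.

A direction $\theta\in I$ is \emph{regular} if it is not an argument of a nonzero element of the group generated by $\Lambda$. All but countably many directions are regular. When a single direction is considered, we rotate $z$ and $\ze$ so that it becomes $0$.

\subsection{A lemma of Perron type}

An \emph{operator with limit $p$} on $\Ob(\Sigma)$ is an operator $Qw=q(z)\tau_zw$, where $q\in\Ob(\Sigma)$ is operator-valued and has approximants tending to $p$ as $z\to\infty$. Its conjugate $Q^\si=e^{\si z}Qe^{-\si z}$ is of the same kind, with $\chi$ and $\Lambda$ replaced by $\chi(\si+\cdot)$ and $\Lambda-\si$.

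\begin{lemma}\label{l.perron}
Let $Q$ be an operator with limit $p$, let $w\in\Ob(\Sigma)$, and suppose that $h_w(z_0)>h_{Qw}(z_0)$. Then there is $\la\in\Lambda$ such that $-\Re\la z\le h_w(z)$ on $S(\Sigma)$, with equality at $z_0$.
\end{lemma}

\begin{proof}
Put $h=h_w$, and choose a closed disc $B$ about $z_0$ on which $h>h_{Qw}$. We replace $w$ and $q$ by approximants, without changing $h$ on $B$ or losing this inequality. The convex function $h$ has a Lipschitz constant $C$ on $B$.

For small $\eta>0$, let $z_\eta$ maximize $h(z)-|z-z_0|^2/\eta$ on $B$. Then $|z_\eta-z_0|\le C\eta$. With
$$
\varphi(z)=|z-z_0|^2/\eta+|z-z_\eta|^2,
$$
the function $h-\varphi$ has a strict maximum on $B$ at the interior point $z_\eta$. Write the differential of $\varphi$ at $z_\eta$ as $s\mapsto-\Re\la s$, so that $|\la|\le2C$. It is the only subgradient of $h$ at $z_\eta$. By convexity and homogeneity, $-\Re\la z\le h(z)$ on $S(\Sigma)$, with equality at $z_\eta$. It suffices to prove that $\la\in\Lambda$, since then one value of $\la$ occurs along a sequence $\eta\to0$.

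Choose $t_n\to\infty$ such that $t_n^{-1}\log\|w(t_nz_\eta)\|\to h(z_\eta)$, and let $z_n$ maximize the function $t_n^{-1}\log\|w(t_nz)\|-\varphi(z)$ on $B$. By~\eqref{e.ind} and the strictness of the maximum, $z_n\to z_\eta$ and $t_n^{-1}\log\|w(t_nz_n)\|\to h(z_\eta)$. The functions
$$
W_n(s)=e^{\la s}\,\frac{w(t_nz_n+s)}{\|w(t_nz_n)\|}
$$
satisfy $\|W_n(0)\|=1$ and
$$
\|W_n(s)\|\le\exp\big(\Re\la s+t_n\varphi(z_n+s/t_n)-t_n\varphi(z_n)\big).
$$
The right-hand side tends to $1$ locally uniformly in $\C$. Cauchy's estimates on large discs show that $W_n-W_n(0)\to0$ in $X$. Hence
$$
\chi(\la)W_n(0)=\frac{(Qw)(t_nz_n)}{\|w(t_nz_n)\|}+o(1),
$$
and this tends to $0$ because $h_{Qw}(z_\eta)<h(z_\eta)$. So $\chi(\la)$ is not invertible.
\end{proof}

For a closed discrete set $Z$ and $\theta\le\theta'<\theta+\pi$, put
$$
\kappa_Z^{\theta,\theta'}(z)=\sup\{-\Re\om z:\ \om\in Z\setminus\{0\}\text{ has an argument in }[\theta,\theta']\}.
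$$
This function is negative on $S(\Pi_\theta\cap\Pi_{\theta'})$.

\begin{cor}\label{c.perron}
Let $Q$ be an operator with limit $p$.
\begin{enumerate}[(i)]
\item If $w\in\cE_0$ and $v(w)<v(Qw)$, then $v(w)\in\Lambda$.
\item If $w\in\Ob(\Pi_\theta\cap\Pi_{\theta'})$ and $h_w<0$, then $h_w\le\max(h_{Qw},\kappa_\Lambda^{\theta,\theta'})$.
\end{enumerate}
\end{cor}

\begin{proof}
In (i) the indicator is linear, so the lemma gives $\la=v(w)$. In (ii) the number $\la$ given by the lemma satisfies $\Re\la z>0$ on the whole sector. So it is nonzero and has an argument in $[\theta,\theta']$.
\end{proof}

\subsection{Sums in regular directions}

\begin{defi}
A \emph{family of type $(\si,\ell)$} is a collection $\Phi=(\Phi_\theta)$, indexed by the regular directions, where $\Phi_\theta=e^{-\si z}\phi_\theta$, $\phi_\theta\in\cE_\theta$, and
\begin{equation}\label{e.family}
h_{\phi_\theta-\phi_{\theta'}}\le\kappa^{\theta,\theta'}_{Z(\si,\ell)}\qquad\text{for }\theta<\theta'<\theta+\pi .
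\end{equation}
\end{defi}

The classes $[\phi_\theta]$ glue to a quasi-function over $I^*$, the \emph{class} of $\Phi$. The right-hand side of~\eqref{e.family} tends to $-\infty$ when both directions approach a given one from the same side. So for every $\theta\in I$ there are \emph{lateral limits}
$$
\phi_{\theta\pm}=\lim_{\theta'\to\theta\pm}\phi_{\theta'}\in\cE_\theta,\qquad \Phi_{\theta\pm}=e^{-\si z}\phi_{\theta\pm}.
$$
Both $\phi_{\theta\pm}$ represent the class of $\Phi$, and they equal $\phi_\theta$ if $\theta$ is regular. The next statement plays the role of the relative Watson lemma.

\begin{lemma}\label{l.watson}
A family whose class has a zero germ is zero.
\end{lemma}

\begin{proof}
By unique continuation, $v(\phi_\theta)>0$ for all regular $\theta$. Suppose that one of these valuations is finite. For regular $\theta'\ne\theta$ close to $\theta$, \eqref{e.family} gives $h_{\phi_{\theta'}}=h_{\phi_\theta}$ near $e^{-i\theta}$. Then $v(\phi_{\theta'})e^{i\theta'}=v(\phi_\theta)e^{i\theta}$, which is impossible.
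\end{proof}

Let $\cH_R$ be the Hardy space $H^2$ of the half-plane $\Re z>R$, with norm $\|\cdot\|_R$. By the Paley--Wiener theorem it consists of the integrals $\int_0^\infty e^{-tz}\widetilde w(t)\,dt$ with $e^{-Rt}\widetilde w\in L^2$. Let $V_{a,L}$ be the subspace where $\widetilde w$ is supported in $[a,L]$.

\begin{lemma}\label{l.hardy}
Let $0\le a<L$, and suppose that $\chi$ is invertible on $[a,L]$, with $\|\chi^{-1}\|\le m$. There is $\ep>0$, depending only on $r,L,m$, with the following property. Let $N(z,U)$ be holomorphic for $\Re z>R$ and $\|U\|<c\le\infty$, and suppose that
$$
\|DN-p\|\le\ep,\qquad N[0]\in e^{-az}\cH_R,\qquad\|N[0]\|_R\le\ep c .
$$
Then there is $w\in V_{a,L}$ such that $\|w\|_R\le2m\|N[0]\|_R$ and $N[w]\in e^{-Lz}\cH_R$.
\end{lemma}

\begin{proof}
For $w\in V_{0,L}$ we have $\|w\|_{R-r-1}\le e^{L(r+1)}\|w\|_R$. The mean value inequality then gives $C=C(r,L)$ such that
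$$
\sup_{\Re z>R}\|\tau_zw\|\le C\|w\|_R,\qquad \sup_{\xi>R}\int_\R\|\tau_{\xi+it}w\|^2dt\le C^2\|w\|_R^2 .
$$
Define $K:\cH_R\to V_{a,L}$ by $Kf=\int_a^Le^{-tz}\chi(t)^{-1}\widetilde f(t)\,dt$. Then $\|K\|\le m$, and $K(p\tau_zw)=w$ for $w\in V_{a,L}$. Take $\ep=1/(4mC)$. The map
$$
w\mapsto w-KN[w]=-K\big(N[w]-p\tau_zw\big)
$$
is $\frac14$-Lipschitz on the ball $\|w\|_R\le2m\|N[0]\|_R$ of $V_{a,L}$, and sends this ball into itself. Its fixed point satisfies $KN[w]=0$. Moreover $N[w]\in e^{-az}\cH_R$, because $N[w]-N[0]=O(\|\tau_zw\|)$ and $e^{az}w\in V_{0,L}$. So the density of $N[w]$ vanishes on $[0,L]$.
\end{proof}

\begin{pro}\label{p.lift}
The quasi-solution $y$ is the class of a family $(y_\theta)$ of type $(0,0)$ with $F[y_\theta]=0$. Each $y_\theta$ has approximants which are holomorphic in half-planes $\Re(e^{i\theta}z)>R$ and tend to $0$ uniformly as $\Re(e^{i\theta}z)\to\infty$.
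\end{pro}

\begin{proof}
Let $\theta=0$ be regular. Cover $\overline{\Pi_0}$ by finitely many consecutive intervals carrying representatives $f_i$ of $y$. For some $a>0$, the functions $F[f_i]$ and $f_{i+1}-f_i$ are $O(e^{-2a|z|})$. Cauchy--Heine integrals give functions $r_i=O(1/z)$ with $r_{i+1}-r_i=e^{az}(f_{i+1}-f_i)$. Then $u=f_i-e^{-az}r_i$ is a single function on a right half-plane. It represents $y$ over $\Pi_0$, it tends to $0$, and $F[u]=O(|e^{-az}/z|)$ on that half-plane.

Given $L>a$, the interval $[a,L]$ misses $\Lambda$. So Lemma~\ref{l.hardy} applies to $N(z,U)=F(z,\tau_zu+U)$ if $c$ is small and $R$ is large. We get $y^L=u+w$, which represents $y$, tends to $0$ as $\Re z\to\infty$, and satisfies $v(F[y^L])\ge L$.

If $f$ and $f'$ tend to $0$, then $F[f]-F[f']=Q(f-f')$, where $Q$ has the coefficient $\int_0^1DF(z,\tau_z(tf+(1-t)f'))\,dt$ and hence the limit $p$. No positive number belongs to $\Lambda$. So Corollary~\ref{c.perron}(i) gives $v(y^L-y^{L'})\ge\min(L,L')$, and the $y^L$ define $y_0\in\cE_0$ with $F[y_0]=0$. Finally, Corollary~\ref{c.perron}(ii), applied to $y_\theta-y_{\theta'}$, and~\eqref{e.Z} give~\eqref{e.family}.
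\end{proof}

We denote this family by $y$ as well. Let $H$ satisfy (H1), with values in any Hilbert space, and let $\Phi_1,\dots,\Phi_n$ be $\E$-valued families of types $(\si_i,\ell_i)$, where $n\ge0$. We put
$$
H^{(n)}(\Phi_1,\dots,\Phi_n)_\theta=D^nH(z,\tau_zy_\theta)(\tau_z\Phi_{1,\theta},\dots,\tau_z\Phi_{n,\theta}).
$$
By multilinearity, Cauchy's estimates and~\eqref{e.Z}, this is a family of type $(\sum\si_i,\ell)$ for every $\ell\ge\sum\ell_i$.

\subsection{The linearized equation}

Let $P=F^{(1)}$. In each direction it is an operator $P_\theta$ with limit $p$, and its conjugates $P^\si$ act on $\sQ$ over $I^*$.

\begin{pro}\label{p.linear}
Let $B$ be a family of type $(\si,\ell)$. Let $\phi$ be a germ of $\sQ$ at a point $\psi_0\in I^*$ such that $P^\si\phi$ is the germ of the class of $B$. Then there is a family $\Phi$ of type $(\si,\ell)$ such that $P\Phi=B$ and the class of $\Phi$ has the germ $\phi$ at $\psi_0$.
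\end{pro}

\begin{proof}
Write $B_\theta=e^{-\si z}b_\theta$ and $\Lambda'=\Lambda-\si$. In the first two steps we fix a regular $\theta$ with $\psi_0\in\Pi_\theta$, and construct $\phi_\theta\in\cE_\theta$ with germ $\phi$ and $P^\si_\theta\phi_\theta=b_\theta$. We take $\theta=0$ and write $S_\alpha=\{|\arg z|<\pi/2-\alpha\}$.

\emph{Step 1: approximate solutions.} Let $L\ge1$. Since $0$ is regular, we can choose first $\alpha\in(0,1/L)$ and then $\delta\in(0,1)$ so that $e^{i\psi_0}\in S_\alpha$ and the closed cone
$$
T=\{\ze:\ |\arg(\ze+\delta)|\le\alpha\}
$$
contains no nonzero point of $\Lambda'$ with $\Re\ze\le3L$. Note that $T$ is defined by the two inequalities $\Re(\ze e^{\pm i(\pi/2-\alpha)})\ge-\delta\sin\alpha$.

By Corollary~\ref{c.entire}, $\phi$ is represented by an entire function $f$ of exponential type less than $\delta\sin\alpha$. Replace $b_0$ by an approximant $b$, and $y_0$ by one of the approximants in Proposition~\ref{p.lift}, with errors of indicator at most $-(L+1)|z|$ on the closure of $S_\alpha$. This changes $P_0^\si$ into an operator $Q$ whose coefficient tends to its limit uniformly as $\Re z\to\infty$.

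The indicator of $Qf-b$ is less than $\delta\sin\alpha$ at the points $e^{\pm i(\pi/2-\alpha)}$. At $e^{i\psi_0}$ it is less than $-\eta$ for some $\eta>0$. Put $T'=T\cap\{\Re(\ze e^{i\psi_0})\ge\eta\}$. Proposition~\ref{p.polya}, applied to $z(Qf-b)$, gives
$$
Qf-b=\int_{\partial T'}e^{-\ze z}\,\frac{\rho(\ze)}{z}\,d\ze
$$
with $\rho$ continuous. Let $\gamma$ be the compact part of $\partial T'$ where $\Re\ze\le L$. For $\ze\in\gamma$, the segment $\ze+[0,2L]$ lies in $T'\cap\{\Re\ze\le3L\}$. It misses $\Lambda'$, because $0\notin T'$.

We can therefore apply Lemma~\ref{l.hardy}, on $[0,2L]$ and with $c=\infty$, to the affine maps $w\mapsto Q^\ze w-\rho(\ze)/z$, with one value of $R$ for all $\ze\in\gamma$. We obtain $w_\ze\in V_{0,2L}$ such that the functions $e^{2Lz}(Q^\ze w_\ze-\rho(\ze)/z)$ are bounded in $\cH_R$. Being fixed points of a continuous family of contractions, the $w_\ze$ depend continuously on $\ze$. Set
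$$
\phi^L=f-\int_\gamma e^{-\ze z}w_\ze\,d\ze .
$$
The integral has indicator at most $-\eta$ at $e^{i\psi_0}$, so $\phi^L$ has the germ $\phi$. On $S_\alpha$ we have
\begin{equation}\label{e.approx}
h_{\phi^L}(z)\le\delta\Re z,\qquad h_{P_0^\si\phi^L-b_0}(z)\le e_L(z),
\end{equation}
where
$$
e_L(z)=\sup\{-\Re\ze z:\ \ze\in T,\ \Re\ze\ge L\}=-L\Re z+(L+\delta)\tan\alpha\,|\Im z| .
$$
Indeed, $\gamma\subset T$ gives the first bound. For the second, both $\gamma+2L$ and $\partial T'\setminus\gamma$ lie in $T\cap\{\Re\ze\ge L\}$, and the passage to approximants contributes at most $-L|z|\le e_L(z)$.

\emph{Step 2: convergence.} We claim that $h_{\phi^L}\le\max(0,e_L)$ on $S_\alpha$. Otherwise Lemma~\ref{l.perron} gives $\la\in\Lambda'$ and a point $z$ with $-\Re\la z>\max(0,e_L(z))$, and the first bound in~\eqref{e.approx} forces $\la\in T$. But then $\la=0$ or $\Re\la>3L$, and both cases are impossible.

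Fix a small $\beta>0$. For large $L$ we have $e_L\le-\frac12L\Re z$ on $S_\beta$, and so $h_{\phi^L}\le0$ there. For large $L<L'$, the indicator of $\phi^L-\phi^{L'}$ is negative at $e^{i\psi_0}$, hence on all of $S_\beta$. By Corollary~\ref{c.perron}(ii) it is at most
$$
\max\big(-\tfrac12L\Re z,\ \kappa_{\Lambda'}^{-\beta,\beta}(z)\big).
$$
Since $0$ is regular, $\kappa_{\Lambda'}^{-\beta,\beta}\to-\infty$ locally uniformly as $\beta\to0$. So the $\phi^L$ converge to the required element $\phi_0\in\cE_0$.

\emph{Step 3: all directions.} By unique continuation, $\phi$ extends to a section of $\sQ$ over a largest open interval $\Sigma\subset I^*$, and it satisfies the equation there. Suppose that an endpoint of $\Sigma$ lies in $I^*$. It then lies in $\Pi_\theta$ for some regular $\theta$, and the construction above, started at a point of $\Sigma\cap\Pi_\theta$, extends $\phi$ further. Hence $\Sigma=I^*$. For every regular $\theta$ we now obtain a solution $\phi_\theta\in\cE_\theta$ whose class is $\phi$.

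The differences $\phi_\theta-\phi_{\theta'}$ have negative indicator, and
$$
P_\theta^\si(\phi_\theta-\phi_{\theta'})=b_\theta-b_{\theta'}+(P^\si_{\theta'}-P^\si_\theta)\phi_{\theta'} .
$$
By~\eqref{e.Z}, the indicator of the right-hand side is at most $\kappa^{\theta,\theta'}_{Z(\si,\ell)}$. Corollary~\ref{c.perron}(ii) and~\eqref{e.Z} now give~\eqref{e.family}.
\end{proof}

\section{Stokes phenomenon and sectorial resurgence}\label{s.stokes}

\subsection{Expansion of the Stokes jumps}

We introduce a class of families which will turn out to be closed under Stokes jumps. Fix $\ell_0>0$ such that $|\la|\ge\ell_0$ for all nonzero $\la\in\Lambda$. For $\si\in\C$ and $\ell\ge0$ we define two spaces.
\begin{itemize}
\item $\cN(\si,\ell)$ is spanned by the families $F^{(n)}(\Phi_1,\dots,\Phi_n)$ with $n\ge2$, $\Phi_i\in\cK(\si_i,\ell_i)$, $\sum\si_i=\si$ and $\sum\ell_i\le\ell$.
\item $\cK(\si,\ell)$ is zero if $\ell<\ell_0$ or $\si\notin\Omega_\ell$. Otherwise it consists of the families $\Phi$ of type $(\si,\ell)$ with $P\Phi\in\cN(\si,\ell)$.
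\end{itemize}
The recursion is well founded, because a nonzero generator of $\cN(\si,\ell)$ has $\ell_i\le\ell-\ell_0$ for all $i$. Note that $\cN(\si,\ell)=0$ if $\si\notin\Omega_\ell$.

Fix any direction in $I$, rotate it to $0$, and denote lateral limits by the subscripts $\pm$. We say that $\Psi\in e^{-\si z}\cE_0$ has a \emph{$\cK$-expansion at $(\si,\ell)$ to order $T\ge0$} if
$$
\Psi-\sum_{0\le t<T}\Phi^t_+\in e^{-(\si+T)z}\cE_0\qquad\text{for some }\Phi^t\in\cK(\si+t,\ell+t).
$$
The sum is finite, since only those $t$ with $\si+t\in\Omega_{\ell+t}$ contribute. We define $\cN$-expansions in the same way. In any expansion in lateral limits of families the terms are unique: at the first place where two expansions differ, the difference would have zero class, contrary to Lemma~\ref{l.watson}.

\begin{lemma}\label{l.expansion}
Let $\ell\ge\ell_0$, $|\si|\le\ell$ and $\Psi\in e^{-\si z}\cE_0$. If $P_+\Psi$ has an $\cN$-expansion $\sum B^t_+$ at $(\si,\ell)$ to order $T$, then $\Psi$ has a $\cK$-expansion $\sum\Phi_+^t$ at $(\si,\ell)$ to order $T$, and $P\Phi^t=B^t$.
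\end{lemma}

\begin{proof}
Let $t_0<\dots<t_{m-1}$ be the numbers $t\in[0,T)$ with $\si+t\in\Omega_{\ell+t}$, and put $t_m=T$. Suppose that the $\Phi^{t_i}$ have been found for $i<j$, and that
$$
\rho=e^{\si z}\Big(\Psi-\sum_{i<j}\Phi_+^{t_i}\Big)\in\cE_0
$$
satisfies $v(\rho)>t_{j-1}$ if $j>0$. We have $v(P^\si_+\rho)\ge t_j$. If $t=v(\rho)$ were less than $t_j$, Corollary~\ref{c.perron}(i) would give $\si+t\in\Lambda$. Since $|\si+t|\le\ell+t$, the number $t$ would then be one of $t_0,\dots,t_{j-1}$, which is impossible. So $v(\rho)\ge t_j$, and we are done if $j=m$.

If $j<m$, then $P^{\si+t_j}$ maps $[e^{t_jz}\rho]$ to the class of $B^{t_j}$. Proposition~\ref{p.linear} gives a family $\Phi^{t_j}$ with $P\Phi^{t_j}=B^{t_j}$, whose class is $[e^{t_jz}\rho]$ over $\Pi_0$. It belongs to $\cK(\si+t_j,\ell+t_j)$, and the new remainder has valuation greater than $t_j$.
\end{proof}

Given $H$ satisfying (H1), let $\cT(\si,\ell)$ be spanned by the families $H^{(n)}(\Phi_1,\dots,\Phi_n)$ with $n\ge0$, $\Phi_i\in\cK(\si_i,\ell_i)$, $\sum\si_i=\si$ and $\sum\ell_i\le\ell$. Thus $H[y]\in\cT(0,0)$.

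\begin{theo}\label{th.stokes}
For $\Phi\in\cT(\si,\ell)$ and $\theta\in I$ there are unique families $\Delta^+_\om\Phi\in\cT(\si+\om,\ell+|\om|)$ such that
\begin{equation}\label{e.stokes}
\Phi_{\theta-}=\Phi_{\theta+}+\sum_{\om\in Z(\si,\ell),\ \arg\om=\theta}(\Delta^+_\om\Phi)_{\theta+}.
\end{equation}
The same holds with $\cK$ in place of $\cT$. It also holds for $\Phi=y$, with $\Delta^+_\om y\in\cK(\om,|\om|)$.
\end{theo}

\begin{proof}
Let $\theta=0$ and $w=y_--y_+$. By~\eqref{e.family}, $v(w)\ge\ell_0$. So Taylor's formula
\begin{equation}\label{e.taylor}
H^{(n)}_-(\Psi_1,\dots,\Psi_n)=\sum_{m\ge0}\frac1{m!}H_+^{(n+m)}(\Psi_1,\dots,\Psi_n,w,\dots,w)
\end{equation}
converges in $\Ob(\Pi_0)$, and likewise for $F$. Since $F[y_\pm]=0$, we get
$$
P_+w=-\sum_{m\ge2}\frac1{m!}F_+^{(m)}(w,\dots,w).
$$
If $w$ has a $\cK$-expansion at $(\ell_0,\ell_0)$ to order $T$, the right-hand side has an $\cN$-expansion there to order $T+\ell_0$. Starting from $T=0$, Lemma~\ref{l.expansion} shows that $w$ has a $\cK$-expansion to every order. This is the assertion about $y$.

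Now let $\Phi\in\cK(\si,\ell)$, and argue by induction on the integer part of $\ell/\ell_0$. By~\eqref{e.taylor} and the induction hypothesis, $(P\Phi)_-$ has an $\cN$-expansion at $(\si,\ell)$ to every order. Moreover,
$$
P_+\Phi_-=(P\Phi)_--\sum_{m\ge1}\frac1{m!}F_+^{(m+1)}(\Phi_-,w,\dots,w).
$$
So a $\cK$-expansion of $\Phi_-$ to order $T$ gives an $\cN$-expansion of $P_+\Phi_-$ to order $T+\ell_0$. As before, $\Phi_-$ has a $\cK$-expansion to every order. Its term with $t=0$ has the same class as $\Phi$, and so equals $\Phi$. This proves~\eqref{e.stokes} for $\cK$. The assertion for $\cT$ follows by inserting these expansions into~\eqref{e.taylor}.
\end{proof}

Put $\mathfrak S_\theta=\mathrm{id}+\sum_{\arg\om=\theta}\Delta^+_\om$, and define the alien derivations by $\log\mathfrak S_\theta=\sum\Delta_\om$. In our notation they include the factor $e^{-\om z}$. We obtain the relation on which \'Ecalle's bridge equation rests.

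\begin{cor}
For every $\om\in S(I)$ one has $P\Delta_\om y=0$.
\end{cor}

\begin{proof}
Let $\theta=0$, and consider formal sums $Y=y+\sum_{t>0}\Phi^t$ with $\Phi^t\in\cK(t,t)$. Taylor expansion at $y$ defines a formal sum of families $F(Y)$, with $F(Y)_\pm=F[Y_\pm]$. If $F(Y)=0$, then $F(\mathfrak S_0Y)_+=F[Y_-]=0$, so $F(\mathfrak S_0Y)=0$ by uniqueness of expansions. Hence $F(\mathfrak S_0^ny)=0$ for all $n\in\N$. Each term of this identity is a polynomial in $n$, and the coefficient of $n$ gives the result.
\end{proof}

\subsection{Passage to the Borel plane}

\begin{pro}\label{p.minor}
To each family $\Phi$ of type $(\si,\ell)$ one can associate linearly a holomorphic function $\cM\Phi$ on $U(\si,\ell)$, with the following properties.
\begin{enumerate}[(i)]
\item If the class of $\Phi$ has a Borel transform $g$, then $\cM\Phi$ extends $g$.
\item If~\eqref{e.stokes} holds for all $\theta\in I$, with families $\Delta_\om^+\Phi$ of type $(\si+\om,\ell+|\om|)$, then $f=\cM\Phi$ has the continuation property~\eqref{e.jump}, with $\Delta^+_\om f=\cM\Delta^+_\om\Phi$.
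\end{enumerate}
\end{pro}

\begin{proof}
Let $\phi\in\cE_\theta$ have approximants $\phi_n$, and let $L>0$. The function $\cB\phi_n$ is holomorphic outside a cone about $e^{i\theta}[0,\infty)$ whose opening tends to $0$. By~\eqref{e.disc}, $\cB\phi_n-\cB\phi_m$ is holomorphic in $D_L$ for large $n,m$. So for large $n$ the function $\cB\phi_n$ continues to a function $\check\phi$ on $D_L\setminus e^{i\theta}[0,L)$, which is well defined modulo holomorphic functions in $D_L$.

Now consider a family, and two indices $\alpha<\alpha'$, each regular or of the form $\theta\pm$. Call the wedge between them \emph{$L$-thin} if there is a point $e^{i\psi}$ at which all the differences $\phi_\beta-\phi_{\beta'}$, for $\alpha\le\beta,\beta'\le\alpha'$, are defined and have indicator at most $-L$. By~\eqref{e.disc}, the $\check\phi_\beta$ can then be normalized so that any two of them agree outside the closed wedge between their cuts. Inside the open wedge, and within $D_L$, we put
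$$
\cM\Phi=\check\phi_\alpha-\check\phi_{\alpha'} .
$$
By the normalization, this does not change when the wedge or $L$ is made smaller. By~\eqref{e.family}, every point of $U(\si,\ell)$ lies in such a region. So $\cM\Phi$ is well defined and holomorphic.

Fix a direction and rotate it to $0$. For each $L$ there are $L$-thin wedges starting at $0+$ and ending at $0-$. Denote restriction to the upper and lower half-discs by the superscripts $u$ and $d$. We conclude that:
\begin{itemize}
\item $\check\phi_+^d$ continues upwards across $(0,L)$, and $\cM\Phi=\check\phi_+^u-\check\phi_+^d$ just above $(0,L)$;
\item $\check\phi_-^u$ continues downwards across $(0,L)$, and $\cM\Phi=\check\phi_-^u-\check\phi_-^d$ just below $(0,L)$.
\end{itemize}

(i) If $0$ is regular, $\cM\Phi$ is thus the jump of $\check\phi_0$ across $(0,L)$. Near the origin, by~\eqref{e.disc}, $\check\phi_0$ differs by a holomorphic function from
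$$
\cB\Big(\int_0^ae^{-z\xi}g(\xi)\,d\xi\Big)(\ze)=\frac1{2\pi i}\int_0^a\frac{e^{z_*(\ze-\xi)}g(\xi)}{\xi-\ze}\,d\xi ,
$$
and the jump of this Cauchy integral is $g$.

(ii) Write~\eqref{e.stokes} as $\phi_-=\sum_{t\ge0}e^{-tz}\phi^t_+$, where $\phi^0=\phi$. Modulo holomorphic functions in $D_L$, it gives
$$
\check\phi_-(\ze)=\sum_{0\le t<L}\check\phi^t_+(\ze-t),
$$
where the $\check\phi^t_+$ are formed in $D_{2L}$. Let $\ze_0\in(0,L)$ be different from these numbers $t$. The terms with $t>\ze_0$ are holomorphic at $\ze_0$, and the others continue upwards from below. So $\check\phi^d_-$ continues upwards at $\ze_0$, and hence so does $\cM\Phi=\check\phi_-^u-\check\phi_-^d$. Above the axis the continuation equals
$$
\sum_{0\le t<\ze_0}\big((\check\phi_+^t)^u-(\check\phi_+^t)^d\big)(\ze-t),
$$
which is~\eqref{e.jump}.
\end{proof}

\begin{theo}\label{th.general}
Let $F$ satisfy (H1)--(H3), let $y$ be a quasi-solution over $I^*$, and let $H$ satisfy (H1). If $g$ is the Borel transform of $H[y]$, then $g$ is $\Lambda$-resurgent over $I$.
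\end{theo}

\begin{proof}
Take $\cG(\si,\ell)=\cM\cT(\si,\ell)$, and apply Theorem~\ref{th.stokes} and Proposition~\ref{p.minor}.
\end{proof}

\begin{rema}
No rate of convergence is required in (H2), and $0$ may belong to $\Lambda$. The theorem also covers evolution equations $u'=Au+f(1/z,u)$, where $A$ has compact resolvent in $\E'$ and domain $\E$, the map $f$ is holomorphic from a neighborhood of $0\in\C\times\E$ to $\E'$, and $D_uf(0,0)=0$. In that case $\Lambda$ is the spectrum of $-A$.
\end{rema}

\section{Resurgence of the accelerates}\label{s.appl}

\subsection{Differential and difference equations}

Let $A\subset\{0,1,2,\dots\}\times\C$ be finite, and let $G$ be a nonzero convergent power series in $1/x$ and in variables $Y_{i,s}$, $(i,s)\in A$. Suppose that $\widehat y\in x^{-1}\C[[1/x]]$ satisfies
\begin{equation}\label{e.G}
G\big(1/x,\ (y^{(i)}(x+s))_{(i,s)\in A}\big)=0 .
\end{equation}
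This is a differential equation if all the shifts $s$ are $0$. Let $a_{i,s}\in\C[[1/x]]$ be $\partial G/\partial Y_{i,s}$ evaluated at $\widehat y$. We may assume that not all $a_{i,s}$ vanish. Indeed, by Taylor's formula some derivative of $G$ in the variables $Y_{i,s}$ does not vanish at $\widehat y$. We choose one of least order, omit one differentiation, and use the result in place of $G$.

Write
$$
\sum_{(i,s)\in A}a_{i,s}(x)\,\xi^ie^{s\xi}=\sum_{m,n\ge0}c_{mn}x^{-m}\xi^n .
$$
The $c_{mn}$ are not all zero, because the functions $\xi^ie^{s\xi}$ are linearly independent. We call a level $k>0$ \emph{admissible} if~\eqref{e.G} is a differential equation or if $k\le1$. For such $k$, let $\mu$ be the maximum of $n(k-1)-m$ over the pairs with $c_{mn}\ne0$, and put
$$
\chi_k(\ze)=\sum_{n(k-1)-m=\mu}c_{mn}(-k\ze)^n,\qquad\Lambda_k=\chi_k^{-1}(0).
$$
The function $\chi_k$ is a nonzero polynomial, or a nonzero exponential polynomial if $k=1$. For a differential equation, the nonzero points of $\Lambda_k$ are the numbers $\la$ for which the linearized equation has a formal solution with exponential part $\exp(-\la x^k+o(x^k))$.

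\begin{theo}\label{th.main}
Let $\widehat y$ be a formal solution of~\eqref{e.G}, and let $g$ be an accelerate of $\widehat y$ of admissible level $k$ over $I$. Then $g$ is $\Lambda_k$-resurgent over $I$. In particular, for an analytic differential equation this holds for every accelerate which occurs in the multisummation of a formal solution.
\end{theo}

\begin{proof}
We reduce~\eqref{e.G} to the form of Section~\ref{s.sums}. Put $z=x^k$, take $\E=\E'=\C$ and $r>1+\max|s|$, and let $M\ge0$ be an upper bound for the numbers $i(k-1)$. Choose an integer $N>2M+|\mu|$, and let $y_*$ be the truncation of $\widehat y$ at order $2N$. We substitute $y_*(x)+x^{-N}u(z)$ for the unknown. Its $i$-th derivative at $x+s$ is $y_*^{(i)}(x+s)+x^{-N}L_{i,s}\tau_zu$, where
$$
L_{i,s}U=\partial_\xi^i\big[(x/\xi)^N\,U(\xi^k-x^k)\big]_{\xi=x+s},\qquad\|L_{i,s}\|=O(|x|^M).
$$
Define
$$
F(z,U)=x^{N-\mu}\,G\big(1/x,\ (y_*^{(i)}(x+s)+x^{-N}L_{i,s}U)_{(i,s)\in A}\big).
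$$
By Taylor's formula, uniformly for $\|U\|\le1$,
$$
F(z,U)=x^{-\mu}\sum a^*_{i,s}(x)L_{i,s}U+O(|x|^{2M-N-\mu}),
$$
where the $a^*_{i,s}$ are convergent and agree with the $a_{i,s}$ up to order $2N$. The error term tends to $0$. So (H1)--(H3) will follow once we show that the linear term converges in norm to a functional with symbol $\chi_k$.

If $k=1$, each $x^{-\mu}a^*_{i,s}$ has a limit, and $L_{i,s}U\to U^{(i)}(s)$ uniformly for $\|U\|\le1$. The symbol of the limit is $\chi_1$.

If $k\ne1$, we expand at $\xi=x$ and get $\sum a^*_{i,s}L_{i,s}=\sum_nc_n^*(x)L_{n,0}$, where $c^*_n$ agrees with $\sum_mc_{mn}x^{-m}$ up to order $2N$. For a differential equation this sum is finite. For $k<1$, the function in brackets above is holomorphic and $O(\|U\|)$ on a disc about $x$ of radius comparable to $|x|^{1-k}$. So the terms with $n\ge n_0$ contribute $O(|x|^{n_0(k-1)})$, which is $o(|x|^\mu)$ if $n_0$ is large. For each fixed $n$, the change of variable $\xi=x+tx^{1-k}/k$ gives
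$$
L_{n,0}U=(kx^{k-1})^n\big(U^{(n)}(0)+o(\|U\|)\big).
$$
The limit is therefore $pU=\sum_{n(k-1)-m=\mu}c_{mn}k^nU^{(n)}(0)$, whose symbol is $\chi_k$.

Let $f$ be the element of the chain whose Borel transform is $g$. It satisfies~\eqref{e.G} modulo $\sA^{\le-k}$ and is asymptotic to $\widehat y$. So $u=x^N(f-y_*)$ is a quasi-solution of $F[u]=0$ over $I^*$. We conclude by Theorem~\ref{th.general}, with $H(z,U)=y_*(x)+x^{-N}U(0)$.
\end{proof}

\begin{rema}
The theorem also holds for systems $Y'=x^\nu G(1/x,Y)$. By the cyclic vector lemma, a gauge transformation over $\C((1/x))$ turns the system linearized along $\widehat Y$ into the companion system of a scalar operator, and this operator defines $\mu$ and $\chi_k$. Write the companion system in the unknowns $(w,\partial_zw,\partial_z^2w,\dots)$, and multiply its last equation by $x^{-\mu}$. Its coefficients then have limits, and the determinant of the limit symbol is $\pm\chi_k$. Let $T_1$ and $T_2$ be high truncations of the matrices which act on the unknowns and on the equations in this reduction. They and their inverses have polynomial growth. For large $N$, substitute $Y=Y_*+x^{-N}T_1u$ and multiply the system by $x^NT_2$. The estimates in the proof above then give (H1)--(H3), with $\Lambda=\Lambda_k$.
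\end{rema}

For the first element of a chain we have $I=\R$, and Theorem~\ref{th.main} gives endless continuability, as in~\cite{Kam}. For linear equations this persists at the later levels.

\begin{theo}\label{th.linear}
If~\eqref{e.G} is linear, possibly inhomogeneous, then every accelerate of $\widehat y$ of admissible level $k$ extends to a function which is $\Lambda_k$-resurgent over $\R$.
\end{theo}

\begin{proof}
The computation above, with $N=0$ and $y_*=0$, writes the equation as $Pf=b$. Here $b$ has polynomial growth, and the linear operator $P$ satisfies (H1)--(H3) with $I=\R$. We apply Section~\ref{s.sums} to the equation $Pf=0$ and its quasi-solution $0$, regarding $b$ as a constant family of type $(0,0)$. By Proposition~\ref{p.linear}, the element of the chain extends to the class of a family $\Phi$ over $\R$, of type $(0,0)$, with $P\Phi=b$.

The jumps $\Phi_{\theta-}-\Phi_{\theta+}$ are annihilated by $P$. Since $\cN=0$, no recursion is needed: for every type, including those with $\ell<\ell_0$, we can let $\cK(\si,\ell)$ be the space of families annihilated by $P$. The proof of Lemma~\ref{l.expansion} is unchanged, and gives~\eqref{e.stokes} for $\Phi$ and for these families. Proposition~\ref{p.minor} completes the proof.
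\end{proof}

\subsection{Natural boundaries}

We finally show that, for nonlinear equations, the interval $I$ in Theorem~\ref{th.main} cannot be enlarged. Let $\widehat E(x)=\sum_{n\ge0}(-1)^nn!\,x^{-n-1}$ be Euler's series, which satisfies $E'=E-1/x$.

\begin{theo}\label{th.boundary}
The series
$$
\widehat y(x)=\frac{\widehat E(x)}{1-\widehat E(x)}+\widehat E(x^2)
$$
satisfies an algebraic differential equation of order at most two, and is multisummable with levels $1$ and $2$. It has an accelerate of level $2$ over $I=(-5\pi/2,5\pi/2)$ which cannot be continued analytically across any point of the rays $\arg\ze=\pm5\pi/2$.
\end{theo}

\begin{proof}
The series lies in the differential field $\C(x,\widehat E(x),\widehat E(x^2))$, whose transcendence degree over $\C(x)$ is at most two. Its two summands are $1$-summable and $2$-summable, respectively.

The function $E(x)=\int_0^\infty e^{-xt}(1+t)^{-1}dt$ continues to the Riemann surface of the logarithm and satisfies $E(xe^{2\pi i})=E(x)-2\pi ie^x$. It is $1$-Gevrey asymptotic to $\widehat E$ over $\Sigma_2=(-3\pi/2,3\pi/2)$. Put $u=E/(1-E)$. We obtain a chain whose second element is $u(x)+\int_0^ae^{-x^2\ze}(1+\ze)^{-1}d\ze$, and $2\Sigma_2=I^*$. The accelerate is $g(\ze)+1/(1+\ze)$, where $g$ is given by the usual inversion formula
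$$
g(\ze)=\frac1{2\pi i}\int_\gamma e^{x^2\ze}\,u(x)\,2x\,dx .
$$
By symmetry under conjugation, it suffices to treat the ray $\arg\ze=-5\pi/2$. Let $\arg\ze=-5\pi/2+\ep$ with $0<\ep<\pi/4$. Then $\gamma$ can be taken to arrive along $\arg x=3\pi/4$, follow a large circular arc, and leave along $\arg x=3\pi/2-\ep/4$.

For $3\pi/4\le\arg x\le7\pi/4$ we have $1-E(x)=1+2\pi ie^x+O(1/x)$. By Rouch\'e's theorem, the poles of $u$ in this sector outside a suitable large circle $|x|=R$ are simple and have the form
$$
x_n=c-2\pi in+o(1),\qquad n\ge n_0,\qquad e^c=\frac{i}{2\pi}.
$$
Their residues tend to $-1$, and $u$ is bounded outside the unit discs about them. We deform $\gamma$ into the fixed contour made of the circle $|x|=R$ and the rays $\arg x=3\pi/4$ and $\arg x=7\pi/4$. The factor $e^{x^2\ze}$ has Gaussian decay in the region swept out, and the new integral is holomorphic for $|\arg\ze+5\pi/2|<\pi/2$. Up to that function, $g$ equals the Dirichlet series
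$$
f(\ze)=\sum_{n\ge n_0}a_ne^{-\nu_n\ze},\qquad\nu_n=-x_n^2=4\pi^2n^2+O(n),\qquad|a_n|\sim4\pi n,
$$
which converges for $\Re\ze>0$. It remains to show that the imaginary axis is a natural boundary of $f$. We follow the classical proof of the Fabry--P\'olya gap theorem by operators of infinite order.

Suppose that $f$ extends to a disc $B$ centered on that axis, and put $T_n(\nu)=\prod_{m\ne n}(1-\nu/\nu_m)$. By comparison with the product for $\sinh$, the $j$-th Taylor coefficient of $T_n$ is at most $C^j/(2j)!$ in modulus, with $C$ independent of $n$. So the functions $T_n(-\partial_\ze)f$ are holomorphic and locally bounded in $B$, uniformly in $n$. They equal $a_nT_n(\nu_n)e^{-\nu_n\ze}$ for $\Re\ze>0$, and hence throughout $B$.

We have $1-\nu_n/\nu_m=(x_m-x_n)(x_m+x_n)/x_m^2$. For large $n$, this is at least $1/(Cn)$ in modulus if $m\le2n$ and $m\ne n$, while $|\nu_n/\nu_m|\le2n^2/m^2\le1/2$ if $m>2n$. Therefore $|T_n(\nu_n)|\ge e^{-Cn\log n}$. But at a point of $B$ with $\Re\ze<0$ we have $|e^{-\nu_n\ze}|\ge e^{\delta n^2}$ for some $\delta>0$ and all large $n$. This contradicts the uniform bound.
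\end{proof}

\end{document}
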